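\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\opdiv}{div}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Boundary clustered layers without energy expansions]
{Boundary clustered layers without energy expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ackermann, Clapp and Pistoia found domains in $\R^N$ where the Dirichlet
problem for
\[
-\Delta v=|v|^{p-2}v
\]
has positive and sign changing solutions concentrating on $k$-dimensional
submanifolds of the boundary as $p$ increases to $\frac{2(N-k)}{N-k-2}$.
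We give a short proof of their theorems, based on a radial barrier, the
Pohozhaev identities and one application of Schauder's fixed point theorem.
It needs no estimate of the Green function of the domain, no rate for the
error and no reduced energy. It also shows that a positive and a negative
bubble can collapse to a nondegenerate boundary critical point of the weight
without any reflection symmetry.

\textsc{Key words: }Supercritical elliptic problem; boundary concentration;
Pohozhaev identity; Schauder fixed point theorem.

\textsc{MSC2020: }35J61, 35B33, 35B44.
\end{abstract}
\maketitle

\section{Introduction}

Let $\cD\subset\R^N$ be a smooth bounded domain and let $p>2$. This paper
concerns the Lane--Emden--Fowler problem
\begin{equation}\label{sup}
-\Delta v=|v|^{p-2}v\quad\text{in }\cD,\qquad v=0\quad\text{on }\partial\cD .
\end{equation}

Below the exponent $2^*:=\frac{2N}{N-2}$ there are always nontrivial
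solutions, and families which blow up at points as $p\uparrow2^*$ were studied
in \cite{BP,H,BLR,BMP}. From $2^*$ on, the domain matters. Strictly starshaped
domains carry no nontrivial solution \cite{Po}. Nontrivial $\mathbb Z/2$-homology
yields one for $p=2^*$ \cite{BC}, but Passaseo \cite{Pa} found, for
$1\le k\le N-3$, a domain with the homotopy type of $\mathbb S^k$ which carries
none for $p\ge 2^*_{N,k}:=\frac{2(N-k)}{N-k-2}$.

Del Pino, Musso and Pacard \cite{DMP} obtained solutions concentrating on a
boundary geodesic for suitable $p\uparrow2^*_{N,1}$, and asked for a
$k$-dimensional analogue. Ackermann, Clapp and Pistoia \cite{ACP} provided it
in domains of revolution. Related constructions can be found in
\cite{KP,DMM,GLP,AFR} and in the survey \cite{CP}. Our purpose is to give a
simpler proof of the results of \cite{ACP}, which we now recall.

Let $k=k_1+\dots+k_m\le N-3$ with $k_i\in\mathbb N$, and put $n:=N-k$. For
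$y^i\in\R^{k_i+1}$ and $z\in\R^{n-m}$ write
$\pi(y^1,\dots,y^m,z):=(|y^1|,\dots,|y^m|,z)$. Given a smooth bounded domain
$\Omega$ with $\overline\Omega\subset(0,\infty)^m\times\R^{n-m}$, set
\begin{equation}\label{rot}
\cD:=\pi^{-1}(\Omega),\qquad a(x):=x_1^{k_1}\cdots x_m^{k_m}.
\end{equation}
The functions $v=u\circ\pi$ are those invariant under
$\Gamma:=O(k_1+1)\times\dots\times O(k_m+1)$. In polar coordinates, problem
\eqref{sup} with $p=2^*_{N,k}-\eps$ reads
\begin{equation}\label{p1}
-\opdiv(a\nabla u)=a|u|^{\frac4{n-2}-\eps}u\quad\text{in }\Omega,\qquad
u=0\quad\text{on }\partial\Omega .
\end{equation}

We study \eqref{p1} for any smooth bounded domain $\Omega\subset\R^n$, $n\ge3$,
and any $a\in C^2(\overline\Omega)$ with $\min a>0$. Let $\nu$ denote the inner
unit normal of $\partial\Omega$. The two hypotheses of \cite{ACP} are these.

\begin{enumerate}
\item[$(a1)$] The distinct points $\xi_1,\dots,\xi_\kappa\in\partial\Omega$ are
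nondegenerate critical points of $a|_{\partial\Omega}$, and
$\langle\nabla a(\xi_i),\nu(\xi_i)\rangle>0$ for all $i$.
\item[$(a2)$] The point $\xi_0\in\partial\Omega$ is critical for
$a|_{\partial\Omega}$, and $\langle\nabla a(\xi_0),\nu(\xi_0)\rangle>0$. For some
orthonormal basis $\tau_1,\dots,\tau_{n-1},\nu(\xi_0)$, each reflection
$\varrho_\ell(x):=x-2\langle x-\xi_0,\tau_\ell\rangle\tau_\ell$ preserves
$\Omega$ and $a$.
\end{enumerate}

The solutions are described by the bubbles
\[
U_{\delta,\xi}(x):=[n(n-2)]^{\frac{n-2}4}
\Bigl(\frac{\delta}{\delta^2+|x-\xi|^2}\Bigr)^{\frac{n-2}2}.
\]
A function is $o(1)$ in $D^{1,2}(\Omega)$ if its gradient tends to zero in
$L^2(\Omega)$. All limits are taken as $\eps\to0$.

\begin{theorem}[{\cite[Theorem 1.3]{ACP}}]\label{t1}
Suppose $(a1)$. For all sufficiently small $\eps>0$ and all
$\lambda_1,\dots,\lambda_\kappa\in\{0,1\}$ there is a solution of \eqref{p1}
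of the form
\[
u_\eps=\sum_{i=1}^\kappa(-1)^{\lambda_i}U_{\delta_{i,\eps},\xi_{i,\eps}}+o(1)
\quad\text{in }D^{1,2}(\Omega),
\]
where $\eps^{-\frac{n-1}{n-2}}\delta_{i,\eps}\to d_i>0$ and
$\xi_{i,\eps}\to\xi_i$. It is positive if every $\lambda_i$ is $0$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{ACP}}]\label{t2}
Suppose $(a2)$. For all sufficiently small $\eps>0$ there is a sign changing
solution of \eqref{p1}, invariant under $\varrho_1,\dots,\varrho_{n-1}$, such
that
\begin{equation}\label{two}
u_\eps=U_{\delta_{1,\eps},\xi_{1,\eps}}-U_{\delta_{2,\eps},\xi_{2,\eps}}+o(1)
\ \text{ in }D^{1,2}(\Omega),\qquad
\eps^{-\frac{n-1}{n-2}}\delta_{i,\eps}\to d_i>0,
\end{equation}
where $\xi_{i,\eps}=\xi_0+\eps t_{i,\eps}\nu(\xi_0)$, $t_{i,\eps}\to t_i$ and
$0<t_1<t_2$.
\end{theorem}

Problem 1.6 of \cite{ACP} asks whether nondegeneracy can replace symmetry in
this result; see also \cite{CP}. We know of no earlier answer. Our proof gives
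one in a few additional lines.

\begin{theorem}\label{t3}
Let $\xi_0$ be a nondegenerate critical point of $a|_{\partial\Omega}$ with
$\langle\nabla a(\xi_0),\nu(\xi_0)\rangle>0$. For all sufficiently small
$\eps>0$ there is a sign changing solution of \eqref{p1} satisfying
\eqref{two}, where $\xi_{i,\eps}=s_\eps+\eps t_i\nu(s_\eps)+o(\eps)$,
$s_\eps\in\partial\Omega$, $s_\eps\to\xi_0$ and $0<t_1<t_2$.
\end{theorem}

In the situation \eqref{rot}, $\int_{\cD}|\nabla(w\circ\pi)|^2$ is a constant
multiple of $\int_\Omega a|\nabla w|^2$. Taking $v_\eps:=u_\eps\circ\pi$ therefore
gives the following statement, which contains Theorems 1.7 and 1.8 of
\cite{ACP}.

\begin{theorem}\label{t4}
Let $\cD$ and $a$ be given by \eqref{rot} and let $p=2^*_{N,k}-\eps$. Under
the hypothesis of any one of Theorems \ref{t1}--\ref{t3}, problem \eqref{sup}
has, for all small $\eps>0$, a $\Gamma$-invariant solution $v_\eps$ with the
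sign properties and the expansion stated there, with $U_{\delta,\xi}\circ\pi$
in place of $U_{\delta,\xi}$ and $D^{1,2}(\cD)$ in place of $D^{1,2}(\Omega)$.
\end{theorem}

The proof in \cite{ACP} is a Ljapunov--Schmidt reduction. It requires boundary
estimates for the Green function and its gradient, uniform invertibility of a
family of linearized operators, a rate for the error, and an expansion of the
reduced energy up to $o(\eps)$, which for Theorem \ref{t1} is used in the $C^1$
sense. Two observations remove all these steps. First, we take as unknown the
rescaled \emph{right-hand side} of the equation. It lives in a space
independent of $\eps$, and only one fixed operator on $\R^n$ has to be
inverted. Second, the Pohozhaev integrals of the resulting function have an
explicit limit \emph{however slowly} the correction tends to zero. Thus
compactness and dominated convergence suffice.

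Several ingredients are borrowed. The scales \eqref{par} and the function
$\Psi$ in \eqref{psi} come from \cite{ACP}. Peng, Wang and Yan \cite{PWY} used
local Pohozhaev identities to eliminate Lagrange multipliers, after a
quantitative reduction. Evaluating the boundary terms of these identities on a
limiting Green function is classical in blow-up analysis \cite{BP,H}. Weighted
supremum norms for bubbles are used in \cite{DFM}. Finding the correction and
the parameters together by Schauder's theorem is familiar from gluing
constructions such as \cite{K,DLMWZ}, as is inverting a model operator in the
inner variable.

Besides textbook results, notably the maximum principle and the $W^{2,r}$
theory of \cite[Chapter 9]{GT}, we use only the nondegeneracy of the bubble,
stated as (N) below. Section \ref{setting} sets up the fixed point problem and
proves the theorems. Appendix \ref{A} treats a linear Dirichlet problem, and
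Appendices \ref{B} and \ref{C} deduce the two limits needed in Section
\ref{setting}.

\section{The fixed point setting}\label{setting}

From now on $p:=\frac{2n}{n-2}$. With
\[
f_\eps(s):=|s|^{p-2-\eps}s,\qquad b:=\nabla a/a,\qquad
\cL u:=-\Delta u-b\cdot\nabla u,
\]
the equation in \eqref{p1} is $\cL u=f_\eps(u)$. Let
$\Phi(y)=\Phi(|y|):=|y|^{2-n}/((n-2)|\mathbb S^{n-1}|)$ and $U:=U_{1,0}$, so
that $U=\Phi*U^{p-1}$. Put
\[
A:=\int_{\R^n}U^p=\int_{\R^n}|\nabla U|^2,\qquad M:=\int_{\R^n}U^{p-1}.
\]
Let $D_0w:=y\cdot\nabla w+\frac{n-2}2w$ and $D_\ell w:=\partial_\ell w$ for
$1\le\ell\le n$, and set $Z_\ell:=D_\ell U$. We quote from \cite{BE,R}:
\begin{enumerate}
\item[(N)] The solutions $\psi\in D^{1,2}(\R^n)$ of
$-\Delta\psi=(p-1)U^{p-2}\psi$ are exactly the linear combinations of
$Z_0,\dots,Z_n$.
\end{enumerate}

We work in the Banach space
\[
Y:=\Bigl\{g\in C(\R^n):\ \|g\|:=\sup_y\,(1+|y|)^{n+1}|g(y)|<\infty\Bigr\}.
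\]
For $g\in Y$ one has $|\Phi*g|\le C\|g\|U$ and $|\nabla\Phi*g|\le C\|g\|$. Also
$\Phi*g\in D^{1,2}(\R^n)$, because $g\in L^{2n/(n+2)}$. Since $U^{p-1}$ decays
like $|y|^{-n-2}$, we have the following criterion.
\begin{enumerate}
\item[(D)] A sequence in $Y$ which is bounded in absolute value by $CU^{p-1}$
and converges locally uniformly converges in $Y$.
\end{enumerate}
Define
\[
T\phi:=(p-1)U^{p-2}\,(\Phi*\phi),\qquad
Y_0:=\Bigl\{\phi\in Y:\int\phi Z_\ell=0,\ \ell=0,\dots,n\Bigr\}.
\]
As $f_0(1+s)=1+(p-1)s+O(s^2)$ for bounded $s$, the choice $s=(\Phi*\phi)/U$
gives
\begin{equation}\label{quad}
\|f_0(U+\Phi*\phi)-U^{p-1}-T\phi\|\le C\|\phi\|^2\qquad\text{if }\|\phi\|\le1 .
\end{equation}

\begin{proposition}\label{lin}
The operator $T$ is compact on $Y$, it preserves $Y_0$, and $I-T$ is
invertible on $Y_0$.
\end{proposition}

\begin{proof}
Compactness follows from the Arzel\`a--Ascoli theorem and (D). Since
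$Z_\ell=\Phi*((p-1)U^{p-2}Z_\ell)$, we have $\int Z_\ell\,T\phi=\int Z_\ell\,\phi$,
so $T$ preserves $Y_0$. If $\phi=T\phi\in Y_0$, then $\psi:=\Phi*\phi$ is a
combination of the $Z_\ell$ by (N). Hence
$0=\int\phi\psi=(p-1)\int U^{p-2}\psi^2$, and $\phi=0$. Now apply the Fredholm
alternative.
\end{proof}

Fix a nonzero radial $\chi\ge0$ in $C_c^\infty(\R^n)$ and let
$h_\ell:=\chi Z_\ell/\int\chi Z_\ell^2$. By parity, $(\int h_{\ell'}Z_\ell)$ is
the identity matrix. So $\Pi g:=g-\sum_\ell(\int gZ_\ell)h_\ell$ is a bounded
projection of $Y$ onto $Y_0$, with kernel spanned by $h_0,\dots,h_n$.

\medskip

We now place $\kappa$ bubbles with fixed signs $\sigma_i=\pm1$. Let $\theta$
range over a closed Euclidean ball $\Theta$ with center $\theta_0$, and let
\[
s_i\in\partial\Omega,\qquad d_i>0,\qquad
q_i\in\R^n\ \text{ with }\ \langle q_i,\nu(s_i)\rangle>0
\]
be smooth functions of $\theta$. For each pair $i\ne j$ we require that either
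$s_i\ne s_j$ throughout $\Theta$, or $s_i=s_j$ and $q_i\ne q_j$ throughout
$\Theta$. We write $j\sim i$ if $s_j=s_i$, including the case $j=i$. Set
\begin{equation}\label{par}
\delta_i=\delta_{i,\eps}:=\eps^{\frac{n-1}{n-2}}d_i,\qquad
\xi_{i,\eps}:=s_i+\eps q_i,\qquad U_i:=U_{\delta_i,\xi_{i,\eps}} .
\end{equation}
Note that $\delta_i/\eps\to0$ and $\delta_i^{\,\eps}\to1$. Fix $\rho>0$ such that
the balls $B(\xi_{i,\eps},2\rho\eps)$ are disjoint and contained in $\Omega$ for
all $\theta\in\Theta$ and all small $\eps$. Put $B_i:=B(\xi_{i,\eps},\rho\eps)$.

Given $\phi=(\phi_1,\dots,\phi_\kappa)\in Y^\kappa$ with
$\|\phi\|:=\max\|\phi_i\|\le1$, put $g_i:=U^{p-1}+\phi_i$. Let
$u=u(\eps,\theta,\phi)$ be the solution of the \emph{linear} problem
\begin{equation}\label{defu}
\cL u=\sum_{i=1}^\kappa\sigma_i\delta_i^{-\frac{n+2}2}
g_i\Bigl(\frac{x-\xi_{i,\eps}}{\delta_i}\Bigr)\ \text{ in }\Omega,\qquad
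u=0\ \text{ on }\partial\Omega .
\end{equation}
It belongs to $W^{2,r}(\Omega)$ for all $r<\infty$, and we extend it by zero.
Using the partition of unity $\zeta_i:=U_i^{p-1}/\sum_jU_j^{p-1}$, define
\[
w_i(y):=\sigma_i\delta_i^{\frac{n-2}2}u(\xi_{i,\eps}+\delta_iy),\qquad
N_i(y):=\sigma_i\delta_i^{\frac{n+2}2}
\bigl(\zeta_if_\eps(u)\bigr)(\xi_{i,\eps}+\delta_iy).
\]
Then
\begin{equation}\label{res}
\cL u-f_\eps(u)=\sum_{i=1}^\kappa\sigma_i\delta_i^{-\frac{n+2}2}
(g_i-N_i)\Bigl(\frac{x-\xi_{i,\eps}}{\delta_i}\Bigr)\quad\text{in }\Omega .
\end{equation}

\begin{proposition}\label{err}
Uniformly for $\theta\in\Theta$ and $\|\phi\|\le1$,
\[
w_i-\Phi*g_i\to0\ \text{ in }C^1_{\rm loc}(\R^n)\qquad\text{and}\qquad
\|N_i-f_0(\Phi*g_i)\|\to0 .
\]
\end{proposition}

\begin{proof}
See Appendix \ref{B}.
\end{proof}

The parameters will be determined by the Pohozhaev integrals $P=(P_{i\ell})$,
\begin{align*}
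P_{i0}&:=\frac1\eps\int_{B_i}\bigl(\cL u-f_\eps(u)\bigr)
\Bigl((x-\xi_{i,\eps})\cdot\nabla u+\frac{n-2}2u\Bigr),\\
P_{i\ell}&:=\int_{B_i}\bigl(\cL u-f_\eps(u)\bigr)\,\partial_\ell u,
\qquad 1\le\ell\le n .
\end{align*}
Their limit is expressed through charges $\mu_j:=\sigma_jMd_j^{(n-2)/2}$ at the
points $q_j$ and opposite charges at the mirror points
$\bar q_j:=q_j-2\langle q_j,\nu(s_j)\rangle\nu(s_j)$. Let
\[
H_i(y):=\sum_{j\sim i,\ j\ne i}\mu_j\Phi(y-q_j)-\sum_{j\sim i}\mu_j\Phi(y-\bar q_j),
\]
and define the $C^1$ map $F=(F_{i\ell}):\Theta\to\R^{\kappa(n+1)}$ by
\begin{equation}\label{F}
F_{i0}:=\frac{n-2}2\Bigl(\mu_iH_i(q_i)+\frac Ap\Bigr),\qquad
\mathbf F_i:=(F_{i\ell})_{\ell=1}^n:=\mu_i\nabla H_i(q_i)-\frac An\,b(s_i).
\end{equation}

\begin{proposition}\label{poh}
If $r_\eps\to0$, then $P-F(\theta)\to0$ uniformly for $\theta\in\Theta$ and
$\|\phi\|\le r_\eps$.
\end{proposition}

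\begin{proof}
See Appendix \ref{C}.
\end{proof}

Every nondegenerate zero of $F$ now produces solutions.

\begin{proposition}\label{fix}
\emph{(i)} Suppose that $\Theta\subset\R^{\kappa(n+1)}$, $F(\theta_0)=0$ and
$F'(\theta_0)$ is invertible. Then for all small $\eps$ there are
$\theta_\eps\to\theta_0$ and a solution $u_\eps$ of \eqref{p1} such that, with
the parameters $\theta_\eps$,
\[
u_\eps=\sum_i\sigma_iU_i+o(1)\quad\text{in }D^{1,2}(\Omega)
\text{ and in }L^p(\Omega).
\]
It has the sign $\sigma_i$ at $\xi_{i,\eps}$, and is positive if all
$\sigma_i=1$.

\emph{(ii)} Suppose $(a2)$ and take $\tau_1,\dots,\tau_{n-1},\nu(\xi_0)$ as
coordinate directions. Let $\Theta\subset\R^{2\kappa}$, $s_i\equiv\xi_0$ and
$q_i\in\R\nu(\xi_0)$. If the map $(F_{i0},F_{in})_{i=1}^\kappa$ vanishes at
$\theta_0$ with invertible derivative, the same conclusion holds, and $u_\eps$
is invariant under every $\varrho_\ell$.
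\end{proposition}

\begin{proof}
\emph{Step 1: a fixed point.} In case (i), consider the map
$(\phi,\theta)\mapsto(\hat\phi,\hat\theta)$ given by
\[
\hat\phi_i:=(I-T)^{-1}\Pi\bigl(N_i-U^{p-1}-T\phi_i\bigr),\qquad
\hat\theta:=\theta-F'(\theta_0)^{-1}P .
\]
For fixed $\eps$ and $r>n$, the function $u$ is bounded in $W^{2,r}(\Omega)$ and
depends continuously on $(\phi,\theta)$. Hence the $N_i$ are uniformly Lipschitz
and supported in a fixed ball. As $T$ is compact, the map is continuous and has
relatively compact range.

By \eqref{quad} and Proposition \ref{err}, there are positive $\eta_\eps\to0$
with
\[
\|\hat\phi\|\le\eta_\eps+C\|\phi\|^2 .
\]
By Proposition \ref{poh}, there are positive $\eta'_\eps\to0$ such that
$\|\phi\|\le2\eta_\eps$ implies
\[
|\hat\theta-\theta_0|\le\eta'_\eps+|\theta-\theta_0-F'(\theta_0)^{-1}F(\theta)|
=\eta'_\eps+o(|\theta-\theta_0|).
\]
So, for small $\eps$, the closed convex set
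\[
\{(\phi,\theta)\in Y_0^\kappa\times\Theta:\ \|\phi\|\le2\eta_\eps,\
|\theta-\theta_0|\le2\eta'_\eps\}
\]
is mapped into itself. Schauder's theorem gives a fixed point
$(\phi,\theta_\eps)$. Let $u=u_\eps$ be the corresponding function. By
Proposition \ref{err},
\begin{equation}\label{wU}
w_i\to U\quad\text{in }C^1_{\rm loc}(\R^n).
\end{equation}

In case (ii) we use only $\phi_i$ which are even in each of
$y_1,\dots,y_{n-1}$. Then $u$ is invariant under the $\varrho_\ell$, by
uniqueness in \eqref{defu}, so the $N_i$ are even. The $\hat\phi_i$ are even
too, because $T$ and $\Pi$ commute with the reflections. For
$1\le\ell\le n-1$ the integrand of $P_{i\ell}$ is odd, so $P_{i\ell}=0$. We
apply the argument above to the remaining components of $P$ and $F$.

\emph{Step 2: $u$ is a solution.} At the fixed point, $P=0$ and
$\phi_i=\Pi(N_i-U^{p-1})$. The latter means $\Pi(g_i-N_i)=0$, that is,
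$g_i-N_i=\sum_{\ell'}c_{i\ell'}h_{\ell'}$. The $i$-th term in \eqref{res} is then
supported in $B_i$, and after rescaling $P_{i\ell}=0$ becomes
\[
\sum_{\ell'=0}^nc_{i\ell'}\int h_{\ell'}D_\ell w_i=0,\qquad \ell=0,\dots,n .
\]
By \eqref{wU} the matrix of this system tends to the identity. So all
$c_{i\ell'}$ vanish for small $\eps$, and $\cL u=f_\eps(u)$.

\emph{Step 3: the shape of $u$.} Lemma \ref{bound} gives $|u|\le C\sum_jU_j$, so
$|w_i|\le C$ on $\R^n$. By \eqref{defu} and dominated convergence,
\[
\int_\Omega a|\nabla u|^2=\int_\Omega a\,u\,\cL u
=\sum_i\int a(\xi_{i,\eps}+\delta_iy)\,g_iw_i\,dy
=A\sum_ia(s_i)+o(1).
\]
Fix $R>0$. On $B(\xi_{i,\eps},R\delta_i)$ we have $\nabla(u-\sigma_iU_i)\to0$ in
$L^2$ by \eqref{wU}. Hence the integral of $|\nabla u|^2$ outside these balls is
at most $C\int_{|y|>R}|\nabla U|^2+o(1)$. The same bound holds for each $U_i$
outside its own ball. Letting $R\to\infty$ gives the convergence in $D^{1,2}$.
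The convergence in $L^p$ follows likewise from \eqref{wU} and
$|u|\le C\sum_jU_j$.

The sign at $\xi_{i,\eps}$ is given by \eqref{wU}. If all $\sigma_i=1$, the
negative part $u^-$ tends to zero in $L^p$. Testing \eqref{p1} with $u^-$ gives
$\|u^-\|_{L^p}^2\le C\|u^-\|_{L^p}^{p-\eps}$. So $u^-=0$ for small $\eps$, and
$u>0$ by the strong maximum principle.
\end{proof}

It remains to find nondegenerate zeros of $F$; in each case $\Theta$ is a small
coordinate ball around the zero. We may split $\mathbf F_i$ into its parts
normal and tangential to $\partial\Omega$ at $s_i$, since a smooth change of
frame does not affect the nondegeneracy of a zero. Tangential parts are marked
by $\top$. Note that $b^\top$ is the gradient of $\log a|_{\partial\Omega}$. We
write
\[
t_i:=\langle q_i,\nu(s_i)\rangle,\qquad X_i:=\mu_i^2\,\Phi(2t_i),\qquad
\beta(s):=\langle b(s),\nu(s)\rangle .
\]
As $X_i$ is a positive multiple of $(d_i/t_i)^{n-2}$, we may use $(X_i,t_i)$ as
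coordinates instead of $(d_i,t_i)$.

\begin{proof}[Proof of Theorem \ref{t1}]
Take $\sigma_i=(-1)^{\lambda_i}$, $s_i$ near $\xi_i$ and $q_i=t_i\nu(s_i)$. Then
$H_i(y)=-\mu_i\Phi(y+q_i)$, and
\begin{gather*}
\mathbf F_i^\top=-\frac An\,b^\top(s_i),\qquad
F_{i0}=\frac{n-2}2\Bigl(\frac Ap-X_i\Bigr),\\
\langle\mathbf F_i,\nu(s_i)\rangle=\frac{(n-2)X_i}{2t_i}-\frac An\,\beta(s_i).
\end{gather*}
This system is triangular in $(s_i,X_i,t_i)$. By $(a1)$ it has the
nondegenerate zero
\[
s_i=\xi_i,\qquad X_i=\frac Ap,\qquad t_i=\frac{(n-2)^2}{4\beta(\xi_i)} .
\]
Apply Proposition \ref{fix}(i) to each of the finitely many choices of signs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Take $\kappa=2$, $\sigma_1=1$, $\sigma_2=-1$, $s_i=\xi_0$ and
$q_i=t_i\nu(\xi_0)$ with $0<t_1<t_2$. In the variables $(d_i,t_i)$, formula
\eqref{F} gives $F_{i0}=-d_i\partial_{d_i}\Psi$ and $F_{in}=-\partial_{t_i}\Psi$,
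where
\begin{equation}\label{psi}
\begin{gathered}
\Psi:=\sum_{i=1}^2\Bigl(\frac{X_i}2+\frac An\,\beta(\xi_0)\,t_i
-\frac Ap\log|\mu_i|\Bigr)+W,\\
W:=|\mu_1\mu_2|\bigl(\Phi(t_2-t_1)-\Phi(t_2+t_1)\bigr).
\end{gathered}
\end{equation}
Pass to the coordinates $(\log X_i,\log t_i)$, in which $\log|\mu_i|$ is affine.
Up to a constant, $\Psi-W$ is a sum of four functions $c\,e^x-c'x$ with
$c,c'>0$, one for each coordinate. So it is coercive on $\R^4$ and its Hessian
is positive definite. The term $W$ is positive and tends to $+\infty$ at each
point of the hyperplane $\log t_1=\log t_2$. Hence $\Psi$ attains its minimum in
$\{t_1<t_2\}$. By the binomial series,
\[
W=(X_1X_2)^{1/2}\sum_{j\ge1\text{ odd}}c_j\,(t_1/t_2)^{j+\frac{n-2}2},
\qquad c_j>0 .
\]
This is a positive combination of exponentials of linear forms in our
coordinates, so $W$ is convex. The minimum is therefore nondegenerate, and
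Proposition \ref{fix}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
With the same signs, take $s_1=s_2=s$ near $\xi_0$, $q_1=t_1\nu(s)$ and
$q_2=t_2\nu(s)+z$, where $z$ is tangent to $\partial\Omega$ at $s$. Together with
$d_1,d_2$ these are $2(n+1)$ parameters. Since
$|q_1-\bar q_2|=|q_2-\bar q_1|>|q_1-q_2|$, formula \eqref{F} gives
\begin{gather*}
\mathbf F_1^\top=-\omega z-\frac An\,b^\top(s),\qquad
\mathbf F_2^\top=\omega z-\frac An\,b^\top(s),\\
\omega:=\frac{|\mu_1\mu_2|}{|\mathbb S^{n-1}|}
\bigl(|q_1-q_2|^{-n}-|q_1-\bar q_2|^{-n}\bigr)>0 .
\end{gather*}
At $(s,z)=(\xi_0,0)$ these components vanish for all $(d_i,t_i)$, and their
derivative with respect to $(s,z)$ is invertible. There the other four
components are $-d_i\partial_{d_i}\Psi$ and $-\partial_{t_i}\Psi$, with $\Psi$ as
in \eqref{psi}. So at the minimum of $\Psi$ we have $F=0$, and $F'$ is block
triangular with invertible diagonal blocks. Proposition \ref{fix}(i) applies.
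\end{proof}

\begin{remark}
The quantities $P_{i\ell}$ are integrals of the rescaled residual, magnified by
$\eps^{-1}$ or $\delta_i^{-1}$. They converge without any rate for $\phi$ because
the critical equation is invariant under dilations and translations. These
invariances turn the large terms into boundary integrals for \emph{every}
function $u$, and not only for solutions. We neither use nor recover the rate
for the remainder in \cite[Proposition 2.2]{ACP}, which is not part of the
theorems.
\end{remark}

\appendix

\section{Boundary estimates for the linear problem}\label{A}

In the appendices, $u$ is given by \eqref{defu}, $\eps$ is small, and constants
do not depend on $\eps$, $\theta$ or $\phi$. Since $\Theta$ is compact, it
suffices to prove the uniform limits along an arbitrary sequence
$(\eps,\theta,\phi)$ with $\eps\to0$, $\theta\to\theta_*$ and $\|\phi\|\le1$. In
the limits, $s_i$, $q_i$, $\mu_i$ and $H_i$ are evaluated at $\theta_*$.

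\begin{lemma}\label{bound}
We have $|u|\le C\sum_jU_j$. Moreover, for $|y|\le\rho\eps/\delta_i$,
\begin{equation}\label{decay}
|w_i(y)|\le C(1+|y|)^{2-n},\qquad|\nabla w_i(y)|\le C(1+|y|)^{1-n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $K:=\max|b|$. With $r:=|x-\xi_{j,\eps}|$, put
\[
\psi_j(x):=\int_r^{\diam\Omega}\frac{e^{Kt}\,t}{(\delta_j+t)^n}\,dt .
\]
Then $0\le\psi_j\le C(\delta_j+r)^{2-n}$ on $\overline\Omega$, and
differentiation gives
\[
-\Delta\psi_j=K|\nabla\psi_j|+n\delta_je^{Kr}(\delta_j+r)^{-n-1}.
\]
Thus $\cL\psi_j\ge\delta_j(\delta_j+r)^{-n-1}$. The $j$-th term on the right of
\eqref{defu} is at most $C\delta_j^{n/2}(\delta_j+r)^{-n-1}$ in absolute value.
By the maximum principle,
$|u|\le C\sum_j\delta_j^{(n-2)/2}\psi_j\le C\sum_jU_j$.

On $B(\xi_{i,\eps},2\rho\eps)$ we have
$|x-\xi_{j,\eps}|\ge2\rho\eps\ge|x-\xi_{i,\eps}|$ for $j\ne i$, and the
$\delta_j$ are comparable. So for $|y|<2\rho\eps/\delta_i$ the first bound in
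\eqref{decay} holds, and
\begin{equation}\label{eqw}
-\Delta w_i-\delta_i\,b(\xi_{i,\eps}+\delta_iy)\cdot\nabla w_i
=g_i+O\bigl((\delta_i/\eps)^{n+1}\bigr)=O\bigl((1+|y|)^{-n-1}\bigr).
\end{equation}
For $|y|\le\rho\eps/\delta_i$, the interior gradient estimate on the ball
$B(y,(1+|y|)/2)$ gives the second bound. Its constant is uniform because
$\delta_i(1+|y|)\le C$.
\end{proof}

At the scale $\eps$, the function $u$ becomes the potential of point charges in
a half-space.

\begin{lemma}\label{outer}
If $\|\phi\|\to0$, then
\[
v_i(y):=\eps^{\frac{n-3}2}u(\xi_{i,\eps}+\eps y)\longrightarrow
\mu_i\Phi(y)+H_i(q_i+y)\quad\text{in }C^1_{\rm loc}(\{0<|y|<2\rho\}).
\]
\end{lemma}

\begin{proof}
Let $v(y):=\eps^{(n-3)/2}u(s_i+\eps y)$, $q_j^\eps:=(\xi_{j,\eps}-s_i)/\eps$ and
$r_j:=\delta_j/\eps$. Then $q_j^\eps\to q_j$ if $j\sim i$, and
$|q_j^\eps|\to\infty$ otherwise. The domains $\Omega_\eps:=(\Omega-s_i)/\eps$
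converge locally in $C^2$ to the half-space
$\mathbb H:=\{y:\langle y,\nu(s_i)\rangle>0\}$. By \eqref{par}, \eqref{defu} and
Lemma \ref{bound}, we have $|v|\le C\sum_j|y-q_j^\eps|^{2-n}$ and
\[
-\Delta v-\eps\,b(s_i+\eps y)\cdot\nabla v
=\sum_j\sigma_jd_j^{\frac{n-2}2}\,r_j^{-n}g_j\Bigl(\frac{y-q_j^\eps}{r_j}\Bigr)
\quad\text{in }\Omega_\eps .
\]
The $j$-th term on the right is $O(r_j|y-q_j^\eps|^{-n-1})$. Since
$g_j\to U^{p-1}$ in $L^1$, the sum tends in distributions to the measure with
masses $\mu_j$ at the points $q_j$, $j\sim i$.

By the $W^{2,r}$ estimates up to the boundary, a subsequence of $v$ converges
away from these points, locally uniformly in $\R^n$ and locally in $C^1$ inside
$\mathbb H$. By the bound on $v$ it also converges in $L^1_{\rm loc}(\R^n)$. The
drift term tends to zero in distributions on $\mathbb H$, as one sees by
integrating by parts. The limit vanishes on $\partial\mathbb H$ and at infinity.
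Its difference from
\[
\sum_{j\sim i}\mu_j\bigl(\Phi(y-q_j)-\Phi(y-\bar q_j)\bigr)
=\mu_i\Phi(y-q_i)+H_i(y)
\]
is harmonic in $\mathbb H$ and also vanishes on $\partial\mathbb H$ and at
infinity, so it is zero. As the limit is unique, the whole sequence converges.
Finally, $v_i(y)=v(q_i^\eps+y)$.
\end{proof}

\section{The limit of the error}\label{B}

\begin{proof}[Proof of Proposition \ref{err}]
By \eqref{decay} and \eqref{eqw}, the function $w_i-\Phi*g_i$ is bounded by $CU$
on balls exhausting $\R^n$, and its Laplacian tends to zero locally uniformly.
So the sequence is precompact in $C^1_{\rm loc}$. Every limit point is an entire
harmonic function which decays at infinity, and hence is zero. This proves the
first claim.

Next,
\[
N_i(y)=\delta_i^{\,\eps(n-2)/2}\,\zeta_i(\xi_{i,\eps}+\delta_iy)\,f_\eps(w_i(y)).
\]
The first factor tends to $1$. So does the second, locally uniformly, because
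$U_j/U_i=O((\delta_i/\eps)^{n-2})$ at $\xi_{i,\eps}+\delta_iy$ for $j\ne i$ and
bounded $y$. Hence $N_i-f_0(\Phi*g_i)\to0$ locally uniformly.

On the bounded set $\Omega$ we have $S:=\sum_jU_j\ge c\,\eps^{(n-1)/2}$, so
$S^{-\eps}\le C$. Lemma \ref{bound} gives
$\zeta_i|f_\eps(u)|\le C\zeta_iS^{p-1}\le CU_i^{p-1}$, that is,
$|N_i|\le CU^{p-1}$. The same bound holds for $f_0(\Phi*g_i)$, and (D) yields
the second claim.
\end{proof}

\section{The limit of the Pohozhaev integrals}\label{C}

For $v\in W^{2,r}(B(0,\rho))$, $r>n$, put
$Q_\ell(v):=-\int_{|y|<\rho}\Delta v\,D_\ell v$. Integration by parts gives the
Pohozhaev identities
\begin{equation}\label{Q}
Q_\ell(v)=\int_{|y|=\rho}\Bigl(\frac{\gamma_\ell}2|\nabla v|^2
-\frac{y\cdot\nabla v}{\rho}\,D_\ell v\Bigr),
\end{equation}
where $\gamma_0:=\rho$ and $\gamma_\ell:=y_\ell/\rho$ for $\ell\ge1$. We use
\eqref{Q} to define $Q_\ell(v)$ whenever $v$ is $C^1$ near the sphere
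$|y|=\rho$.

\begin{lemma}\label{flux}
If $H$ is harmonic in $B(0,2\rho)$ and $\mu\in\R$, then
$Q_\ell(\mu\Phi+H)=\mu\,(D_\ell H)(0)$.
\end{lemma}

\begin{proof}
Let $V$ be smooth, radial and equal to $\mu\Phi$ for $|y|\ge\rho/2$, so that
$-\int\Delta V=\mu$. Then $Q_\ell(V)=0$, because the integrand in \eqref{Q} is
zero for $\ell=0$ and odd for $\ell\ge1$. Hence
\[
Q_\ell(\mu\Phi+H)=Q_\ell(V+H)=-\int_{|y|<\rho}\Delta V\,D_\ell H
=\mu\,(D_\ell H)(0),
\]
by the mean value property of the harmonic function $D_\ell H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{poh}]
Now $\|\phi\|\to0$, so $w_i\to U$ in $C^1_{\rm loc}$ by Proposition \ref{err}.
We compute the contributions to $P_{i\ell}$ of the three terms of
$-\Delta u-b\cdot\nabla u-f_\eps(u)$.

\emph{The Laplacian.} By scaling, it contributes exactly $Q_\ell(v_i)$. By
\eqref{Q} and Lemmas \ref{outer} and \ref{flux}, this tends to
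$\frac{n-2}2\mu_iH_i(q_i)$ for $\ell=0$, and to $\mu_i\partial_\ell H_i(q_i)$ for
$\ell\ge1$.

\emph{The drift.} For $\ell\ge1$, by \eqref{decay} and dominated convergence, it
contributes
\[
-\int_{|y|<\rho\eps/\delta_i}
\bigl(b(\xi_{i,\eps}+\delta_iy)\cdot\nabla w_i\bigr)\partial_\ell w_i
\longrightarrow-\int_{\R^n}\bigl(b(s_i)\cdot\nabla U\bigr)\partial_\ell U
=-\frac An\,b_\ell(s_i).
\]
For $\ell=0$, by \eqref{decay}, the absolute value of its contribution is at most
\[
C\,\frac{\delta_i}\eps\int_{|y|<\rho\eps/\delta_i}(1+|y|)^{3-2n}\,dy
\le C\,\frac{\delta_i}\eps\log\frac\eps{\delta_i}\longrightarrow0 .
\]

\emph{The nonlinearity.} Write $f_\eps(u)\nabla u=\nabla|u|^{p-\eps}/(p-\eps)$
and integrate by parts. On $\partial B_i$ we have $|u|\le C\eps^{(3-n)/2}$, so
for every $\ell$ the boundary term is bounded by
\[
C\int_{\partial B_i}|u|^{p-\eps}\le C\eps^{\,n-1+(3-n)p/2}
=C\eps^{\frac2{n-2}}\longrightarrow0 .
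\]
For $\ell\ge1$ nothing else remains. For $\ell=0$, since $\frac{n-2}2=\frac np$,
there remains
\[
\frac1\eps\Bigl(\frac n{p-\eps}-\frac np\Bigr)\int_{B_i}|u|^{p-\eps}
=\frac{n\,\delta_i^{\,\eps(n-2)/2}}{p(p-\eps)}
\int_{|y|<\rho\eps/\delta_i}|w_i|^{p-\eps}
\longrightarrow\frac{n-2}2\cdot\frac Ap ,
\]
again by \eqref{decay} and dominated convergence.

The three limits add up to $F_{i\ell}(\theta_*)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACP} N. Ackermann, M. Clapp and A. Pistoia, \emph{Boundary clustered
layers near the higher critical exponents}, J. Differential Equations
\textbf{254} (2013), 4168--4193. Statements are numbered as in arXiv:1211.2364.

\bibitem{AFR} S. Alarc\'on, J. Faya and C. Rey, \emph{Concentration on the
boundary and sign-changing solutions for a slightly subcritical biharmonic
problem}, arXiv:2502.02745.

\bibitem{BC} A. Bahri and J.-M. Coron, \emph{On a nonlinear elliptic equation
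involving the critical Sobolev exponent: the effect of the topology of the
domain}, Comm. Pure Appl. Math. \textbf{41} (1988), 253--294.

\bibitem{BLR} A. Bahri, Y.Y. Li and O. Rey, \emph{On a variational problem with
lack of compactness: the topological effect of the critical points at
infinity}, Calc. Var. Partial Differential Equations \textbf{3} (1995), 67--93.

\bibitem{BMP} T. Bartsch, A.M. Micheletti and A. Pistoia, \emph{On the existence
and the profile of nodal solutions of elliptic equations involving critical
growth}, Calc. Var. Partial Differential Equations \textbf{26} (2006), 265--282.

\bibitem{BE} G. Bianchi and H. Egnell, \emph{A note on the Sobolev inequality},
J. Funct. Anal. \textbf{100} (1991), 18--24.

\bibitem{BP} H. Brezis and L.A. Peletier, \emph{Asymptotics for elliptic
equations involving critical growth}, Partial differential equations and the
calculus of variations, Vol. I, Birkh\"auser, Boston, 1989, 149--192.

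\bibitem{CP} M. Clapp and A. Pistoia, \emph{Symmetries, Hopf fibrations and
supercritical elliptic problems}, arXiv:1501.03349.

\bibitem{DFM} M. del Pino, P. Felmer and M. Musso, \emph{Two-bubble solutions in
the super-critical Bahri--Coron's problem}, Calc. Var. Partial Differential
Equations \textbf{16} (2003), 113--145.

\bibitem{DLMWZ} M. del Pino, C.-C. Lai, M. Musso, J. Wei and Y. Zhou, \emph{New
type II finite time blow-up for the energy supercritical heat equation},
arXiv:2006.00716.

\bibitem{DMP} M. del Pino, M. Musso and F. Pacard, \emph{Bubbling along boundary
geodesics near the second critical exponent}, J. Eur. Math. Soc. \textbf{12}
(2010), 1553--1605.

\bibitem{DMM} S. Deng, F. Mahmoudi and M. Musso, \emph{Concentration at
submanifolds for an elliptic Dirichlet problem near high critical exponents},
arXiv:1606.03666.

\bibitem{GT} D. Gilbarg and N.S. Trudinger, \emph{Elliptic partial differential
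equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{GLP} Q. Guo, J. Liu and S. Peng, \emph{Existence of boundary layers for
the supercritical Lane--Emden systems}, arXiv:2306.00811.

\bibitem{H} Z.-C. Han, \emph{Asymptotic approach to singular solutions for
nonlinear elliptic equations involving critical Sobolev exponent}, Ann. Inst.
H. Poincar\'e Anal. Non Lin\'eaire \textbf{8} (1991), 159--174.

\bibitem{K} N. Kapouleas, \emph{Complete constant mean curvature surfaces in
Euclidean three-space}, Ann. of Math. (2) \textbf{131} (1990), 239--330.

\bibitem{KP} S. Kim and A. Pistoia, \emph{Boundary towers of layers for some
supercritical problems}, arXiv:1302.1217.

\bibitem{Pa} D. Passaseo, \emph{Nonexistence results for elliptic problems with
supercritical nonlinearity in nontrivial domains}, J. Funct. Anal. \textbf{114}
(1993), 97--105.

\bibitem{PWY} S. Peng, C. Wang and S. Yan, \emph{Construction of solutions via
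local Pohozaev identities}, J. Funct. Anal. \textbf{274} (2018), 2606--2633.

\bibitem{Po} S.I. Pohozhaev, \emph{On the eigenfunctions of the equation
$\Delta u+\lambda f(u)=0$}, Dokl. Akad. Nauk SSSR \textbf{165} (1965), 36--39.

\bibitem{R} O. Rey, \emph{The role of the Green's function in a nonlinear
elliptic equation involving the critical Sobolev exponent}, J. Funct. Anal.
\textbf{89} (1990), 1--52.

\end{thebibliography}

\end{document}
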